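# An elementary proof that the exponential spectrum is not commutative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klaja and Ransford showed that $ab$ and $ba$ can have different non-zero exponential spectra in $C(S^4,M_2(\mathbb C))$. Their proof quotes the theorem of Hopf and Freudenthal that the suspended Hopf map is not null-homotopic. We give a short proof that quotes nothing from algebraic topology. It uses only the tools of the standard smooth proof of Brouwer's fixed point theorem. The final contradiction is a continuous self-map of an interval with no fixed point.

## 1. Introduction

Let $A$ be a complex unital Banach algebra, and put

$$\operatorname{Exp}(A)=\{e^{a_1}\cdots e^{a_n}: n\ge 1,\ a_1,\dots,a_n\in A\}.$$

The *exponential spectrum* of $a\in A$, introduced by Harte [3], is

$$\epsilon(a)=\{\lambda\in\mathbb C:\lambda-a\notin \operatorname{Exp}(A)\}.$$

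The ordinary spectra of $ab$ and $ba$ agree away from $0$. Murphy [10] asked whether the same holds for the exponential spectrum. Klaja and Ransford [8] showed that it does not.

**Theorem (Klaja–Ransford).** *There exist $a,b\in C(S^4,M_2(\mathbb C))$ such that*
$$\epsilon(ab)\setminus\{0\}\ne\epsilon(ba)\setminus\{0\}.$$

### Previous proofs

The proof in [8] takes a column of the matrix $1-2ab$, normalizes it, and deforms it to the suspension of the Hopf map $S^3\to S^2$. It then quotes the theorems of Hopf [6] and Freudenthal [2] to conclude that this suspension is not null-homotopic. Horváth and Kania [7] recently transferred the example to operators on a Banach space. Their proof of the theorem [7, §3] follows the same route, and I know of no published proof that avoids this topological input.

The quoted result carries the whole difficulty. Indeed, the theorem implies that $\pi_4(S^3)\neq0$. Otherwise, since $GL_2(\mathbb C)\simeq S^1\times S^3$, the invertible group of $C(S^4,M_2(\mathbb C))$ would be connected, and $\epsilon$ would be the ordinary spectrum.

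The usual textbook form of Freudenthal's theorem [4, Corollary 4.24] gives only that $\pi_3(S^2)\to\pi_4(S^3)$ is onto. The standard ways to see that the image is non-zero use one of the following:

- Freudenthal's finer analysis of the kernel by means of the Hopf invariant [2];
- the cohomology ring of $\mathbb{CP}^2$ and Steenrod squares [4, §4.L];
- Pontryagin's theory of framed cobordism and the fundamental group of $SO(n)$; see [11].

### What is new

We prove the theorem in full without these results. The proof has two steps.

1. A single formula, (2) below, turns a factorization of $1-ab$ into exponentials into a contraction of a loop of rotations of $S^3$.
2. A single system of three vector equations, (3) below, shows that no such contraction exists.

The Hopf map, homotopy groups, cohomology, framings and degree theory are not used. The example is that of [8] in different coordinates, and the statement proved in the second step is classical. The contribution is the reduction and the direct proof of that statement. Section 4 credits the underlying ideas.

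### Tools

Besides the inverse function theorem and the Weierstrass approximation theorem, we use two facts from Milnor's proof of Brouwer's theorem [9, §2 and Appendix]. Let $M$ be a smooth $(n+1)$-manifold with boundary, and let $H:M\to\mathbb R^n$ be smooth.

**(A)** (Sard.) The regular values of $H$ are dense in $\mathbb R^n$.

**(B)** Suppose that $v$ is a regular value of both $H$ and $H|_{\partial M}$, and that $H^{-1}(v)$ is compact. Then $H^{-1}(v)$ is a finite disjoint union of circles and closed arcs. The endpoints of the arcs are exactly the points of $H^{-1}(v)\cap\partial M$.

## 2. The example

Vectors in $\mathbb C^2$ are columns, $e_1,e_2$ is the standard basis, and $S^3\subset\mathbb C^2$ is the unit sphere. Let $D\subset\mathbb C$ be the closed unit disc. For $\zeta\in D$ put

$$R_\zeta=\begin{pmatrix}1&0\\0&\zeta\end{pmatrix}.$$

The following lemma is proved in Section 3.

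**Lemma.** *There is no continuous map $D\times S^3\to S^3$, $(\zeta,z)\mapsto F_\zeta(z)$, such that $F_0=\mathrm{id}$ and $F_\zeta=R_\zeta$ whenever $|\zeta|=1$.*

**Proof of the theorem.** The sphere $S^4$ is the cylinder $S^3\times[0,2\pi]$ with each end collapsed to a point. So $A=C(S^4,M_2(\mathbb C))$ consists of the continuous matrix functions of $(z,\theta)\in S^3\times[0,2\pi]$ that are independent of $z$ at $\theta=0$ and at $\theta=2\pi$.

Let $\mu(\theta)$ be the principal square root of $1-e^{i\theta}$. It is continuous, since $\operatorname{Re}(1-e^{i\theta})\ge0$, and it vanishes at $0$ and $2\pi$. Hence

$$a(z,\theta)=\mu(\theta)\,z e_1^*,\qquad b(z,\theta)=\mu(\theta)\,e_1z^*$$

define elements of $A$. They satisfy

$$1-ab=I+(e^{i\theta}-1)zz^*,\qquad 1-ba=\begin{pmatrix}e^{i\theta}&0\\0&1\end{pmatrix}. \tag{1}$$

Thus $1-ba$ is the exponential of $\operatorname{diag}(i\theta,0)\in A$, and $1\notin\epsilon(ba)$.

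It remains to show that $1\in\epsilon(ab)$. Suppose instead that $1-ab=e^{a_1}\cdots e^{a_n}$ with $a_j\in A$. The elements $c_r=e^{ra_1}\cdots e^{ra_n}$, for $0\le r\le1$, are invertible, with $c_0=1$ and $c_1=1-ab$. Define

$$f(r,\theta,z)=c_r(e_1,\theta)^{-1}\,c_r(z,\theta)\,z\ \in\ \mathbb C^2\setminus\{0\}. \tag{2}$$

If $r=0$ or $\theta\in\{0,2\pi\}$, then $c_r(z,\theta)$ is independent of $z$, so $f(r,\theta,z)=z$. Therefore $f$ is constant on the fibres of the quotient map $(r,\theta,z)\mapsto(re^{i\theta},z)$, and

$$F_{re^{i\theta}}(z)=\frac{f(r,\theta,z)}{|f(r,\theta,z)|}$$

defines a continuous map $D\times S^3\to S^3$ with $F_0=\mathrm{id}$.

By (1), we have $c_1(z,\theta)z=e^{i\theta}z$ and $c_1(e_1,\theta)=\operatorname{diag}(e^{i\theta},1)$. So $f(1,\theta,z)=(z_1,e^{i\theta}z_2)$, that is, $F_\zeta=R_\zeta$ for $|\zeta|=1$. This contradicts the lemma. ∎

## 3. Proof of the lemma

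Suppose that $F$ exists. Extend each $F_\zeta$ to the ball $B=\{x\in\mathbb C^2:|x|\le2\}$ by $F_\zeta(\rho z)=\rho F_\zeta(z)$ for $z\in S^3$ and $0\le\rho\le2$. The extension is jointly continuous and satisfies $|F_\zeta(x)|=|x|$. We still have $F_0=\mathrm{id}$, and $F_\zeta=R_\zeta$ for $|\zeta|=1$. Put

$$S^2=\{u\in S^3:u_2\in\mathbb R\},\qquad K=[0,1]\times D\times S^2\times B\times B.$$

For $(t,\zeta,u,x,y)\in K$, consider the equations

$$
\begin{aligned}
G_1&:=F_\zeta(x)-u=0,\\
G_2&:=F_\zeta(y)+u=0,\\
G_3&:=t(x-y)+(1-t)R_{\bar\zeta}\,u=0.
\end{aligned}
\tag{3}
$$

These are $12$ real equations on the $13$-dimensional space $K$. Write $G=(G_1,G_2,G_3):K\to\mathbb R^{12}$. The solution set is preserved by the involution

$$\iota(t,\zeta,u,x,y)=(t,\zeta,-u,y,x),$$

which has no fixed point because $u\neq -u$. We shall show that, after a small symmetric perturbation, exactly one component of the solution set is an arc. Then $\iota$ must fix a point of that arc.

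**Step 1. There are no solutions on the faces other than $t=0$.** Let $L\subset K$ be the compact set where $|x|=2$, or $|y|=2$, or $t=1$, or $|\zeta|=1$. Consider a solution of (3).

- The first two equations give $|x|=|y|=1$.
- They also give $F_\zeta(x)\neq F_\zeta(y)$, so $x\ne y$. The third equation then excludes $t=1$.
- If $|\zeta|=1$, they give $x=R_{\bar\zeta}u=-y$. Then $G_3=(1+t)x\ne0$, which is impossible.

So $G$ has no zero on $L$.

**Step 2. We may assume that $F$ is smooth.** Let $\delta=\min_L|G|>0$. Choose a map $P$, polynomial in the real coordinates, with $|P-F|<\delta/4$ on $D\times B$. Replace $F_\zeta(x)$ by

$$P_\zeta(x)-P_0(x)+x.$$

This changes $F$ by less than $\delta/2$, and hence changes $G$ by less than $\delta$. So now $F$ is smooth, $F_0=\mathrm{id}$, and $G$ has no zero on $L$. No other property of $F$ is used below.

The set $M=K\setminus L$ is a smooth $13$-manifold. Its boundary $\partial M$ is the part where $t=0$.

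**Step 3. There are exactly two solutions on $\partial M$, and both are non-degenerate.** When $t=0$ we have $G_3=(u_1,\bar\zeta u_2)$. This vanishes exactly when $u=\pm e_2$ and $\zeta=0$. Since $F_0=\mathrm{id}$, the other two equations then say that $x=u$ and $y=-u$. Call these two solutions $p_+$ and $p_-$.

Use $u_1\in\mathbb C$ as a coordinate on $S^2$ near $\pm e_2$. On $\partial M$ the map $G_3$ depends only on $(\zeta,u_1)$. Its derivative in these variables at $p_\pm$ is the invertible real-linear map $(\zeta,u_1)\mapsto(u_1,\pm\bar\zeta)$. The derivative of $(G_1,G_2)$ in $(x,y)$ at $p_\pm$ is the identity, again because $F_0=\mathrm{id}$. So the derivative of $G|_{\partial M}$ at $p_\pm$ is block triangular and invertible.

**Step 4. We make the equations invariant.** From (3) we have $G\circ\iota=(G_2,G_1,-G_3)$. For $u\in S^2$, the matrix

$$Q_u=\begin{pmatrix}u_1&-u_2\\u_2&\bar u_1\end{pmatrix}$$

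has determinant $1$, and $Q_{-u}=-Q_u$. Hence the smooth map

$$H=\bigl(G_1+G_2,\ \ Q_u(G_1-G_2),\ \ Q_uG_3\bigr):K\to\mathbb R^{12}$$

satisfies $H\circ\iota=H$. It is the product of a smooth invertible matrix function with $G$. So $H$ has the same zeros as $G$, and the derivative of $H|_{\partial M}$ is invertible at $p_\pm$.

**Step 5. The arc.** By the inverse function theorem, $p_+$ and $p_-$ have disjoint open neighbourhoods in $\partial M$ that $H$ maps diffeomorphically onto neighbourhoods of $0$. The rest of $L\cup\partial M$ is compact and contains no zero of $H$. Therefore every sufficiently small $v\in\mathbb R^{12}$ has no preimage in $L$, has exactly two preimages in $\partial M$, and is a regular value of $H|_{\partial M}$.

By (A), we can choose such a $v$ that is also a regular value of $H|_M$. The set $H^{-1}(v)$ is closed in $K$, hence compact, and it lies in $M$. By (B), its components are circles and exactly one closed arc.

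Since $H\circ\iota=H$, the involution $\iota$ restricts to a homeomorphism of $H^{-1}(v)$. It must therefore map this arc to itself. By the intermediate value theorem, a continuous self-map of a closed arc has a fixed point. But $\iota$ has none. This contradiction proves the lemma, and with it the theorem. ∎

## 4. Remarks and credits

**The original pair.** In [8] the sphere is $\{(w,s)\in\mathbb C^2\times\mathbb R:|w|^2+s^2=1\}$, and the two elements are

$$a'=\frac{we_1^*}{1+is},\qquad b'=\frac{e_1w^*}{1+is}.$$

Identify this sphere with our collapsed cylinder by $w=\sqrt{1-s^2}\,z$ and $\theta=\pi-4\arctan s$. Then $1-e^{i\theta}=2(1-s^2)/(1+is)^2$, so $a=\sqrt2\,a'$ and $b=\sqrt2\,b'$. We thus recover the exact conclusion of [8], namely $\tfrac12\in\epsilon(a'b')\setminus\epsilon(b'a')$. As explained in Section 1, the fact that $\pi_4(S^3)\ne0$ now follows as a corollary.

Horváth and Kania [7, §3] used this same angle $\theta$ to write $1-2b'a'$ as a single exponential. The map $I+(e^{i\theta}-1)zz^*$ is classical; see [13, §24] and [12, §3].

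**The lemma and its proof.** In classical language, the lemma expresses the non-triviality of G. W. Whitehead's $J$-homomorphism on $\pi_1(SO(4))$ [15]. Studying two copies of a map, together with the symmetry that exchanges them, is the idea behind Steenrod squares and Thom's proof that Stiefel–Whitney classes are fibre homotopy invariants [14]. The system (3) applies that idea directly, without cohomology.

Following a curve of solutions from the boundary goes back to Hirsch's proof of Brouwer's theorem [5], which we use in Milnor's smooth form [9]. Doing so in the presence of an involution is familiar from path-following proofs of the Borsuk–Ulam theorem, such as Bárány's [1].
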